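\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}

\def\CC{\mathbb{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the classical action of isomonodromic deformations}}
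\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Its and Prokhorov conjectured that the logarithm of the Jimbo--Miwa--Ueno tau function is a classical action, up to a rational boundary term. We prove their conjectures for linear systems of any size, with any number of poles of any order, and extend them to large classes of ramified and degenerate singularities. The proof identifies the extended Jimbo--Miwa--Ueno form with a phase-space Lagrangian one-form. It yields birational Darboux coordinates, rational Hamiltonians and a closed formula for the boundary term. We also determine when the logarithmic derivatives of the tau function can themselves be the Hamiltonians in algebraic Darboux coordinates: exactly when the system has size two or no pole has order greater than three.
\end{abstract}

\section{Introduction}

Isomonodromic deformations of rational linear systems are a rich source of integrable equations. They include the Painlev\'e equations, the Schlesinger system and the string equations of two-dimensional gravity. Jimbo, Miwa and Ueno (JMU) \cite{JMU} attached a tau function to every solution by prescribing its logarithmic derivatives in the deformation times. This leaves open the dependence on the monodromy data, which is needed to compute constants in asymptotic formulae. Building on \cite{Mal,Ber}, Its, Lisovyy and Prokhorov \cite{ILP} extended $d\log\tau$ to a one-form $\omega$ on the space of times and monodromy data.

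Its and Prokhorov \cite{IP} noticed that $\omega$ behaves like the integrand of a classical action. They conjectured that $d\omega$ is a constant multiple of the symplectic form, and that $\omega$ differs from the same multiple of $p_\mu dq^\mu-H_kdt^k$ by the differential of a rational function. They verified this for the six Painlev\'e equations and the Schlesinger system. Bertola and Korotkin \cite{BK} identified $d\omega$ with the symplectic form on the monodromy manifold for all Fuchsian systems, and Hayford \cite{Hay} treated the $(3,4)$ string equation. See \cite{BIP} for applications to random matrices. To our knowledge the conjectures have remained open for general irregular singularities.

The difficulty lies in the Darboux coordinates. At an irregular pole the phase space moves with the times, and the Hamiltonians depend on how it is trivialised. The flows are known to be symplectic \cite{Bo,Kr}, and Hamiltonian with respect to a flat connection \cite{Ya,BHH}. Explicit Darboux coordinates are available for $2\times2$ systems \cite{MOA,MA}. In \cite{GMR} the tau function is related to an action written in a redundant set of canonical variables.

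We approach the problem through the phase-space Lagrangian one-forms of Caudrelier and Harland \cite{CH}, a reformulation of the multiform theory of \cite{LN}. Their idea is to regard positions, momenta and all the times as coordinates on one manifold, carrying one one-form. The flows and their compatibility are then both encoded in the kernel of its differential. They also allow the one-form to contain the Maurer--Cartan form of a group. The form $\omega$ is of just this kind, for a group of formal gauge transformations. Factorising the group element splits $\omega$ into positions, momenta and times, and the Hamiltonians can be read off. We obtain:
\begin{enumerate}
\item a proof of both conjectures for every JMU system, with birational Darboux coordinates and an explicit boundary term (Theorem \ref{thm:main});
\item the same result for ramified and degenerate singularities, under a mild condition on the poles (also Theorem \ref{thm:main});
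\item a classification of the JMU systems having algebraic Darboux coordinates in which $d\log\tau=H_kdt^k$ (Theorem \ref{thm:tau}).
\end{enumerate}

Section \ref{sec:two} introduces the two one-forms and states the first theorem. Section \ref{sec:proof} proves it and illustrates it with the first Painlev\'e equation. Section \ref{sec:tau} concerns the tau function as a source of Hamiltonians. We finish in Section \ref{sec:end} with the cases that our method does not reach.

\section{Two one-forms}\label{sec:two}

\subsection{Phase-space Lagrangian one-forms}\label{sec:L}

We first recall what we need from \cite{CH}. Repeated indices $\mu,k$ are summed. On a manifold with coordinates $p_\mu,q^\mu,t^k$, let
\begin{equation}\label{L}
L=p_\mu dq^\mu-H_k(p,q,t)\,dt^k.
\end{equation}
A curve is critical for $\int L$ when its tangent lies in the kernel of $dL$. The \emph{univariational principle} asks for submanifolds, parametrised by the times, in which every curve is critical. Let $V_k$ be vector fields with $V_kt^l=\delta_k^l$. Comparing coefficients shows that $V_k\lrcorner\, dL=0$ for all $k$ if and only if
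\begin{equation}\label{Ham}
V_kq^\mu=\frac{\partial H_k}{\partial p_\mu},\qquad
V_kp_\mu=-\frac{\partial H_k}{\partial q^\mu},\qquad
\frac{\partial H_l}{\partial t^k}-\frac{\partial H_k}{\partial t^l}+\{H_k,H_l\}=0,
\end{equation}
where $\{p_\mu,q^\nu\}=\delta_\mu^\nu$. In this case the $V_k$ span the kernel of the closed form $dL$. They therefore commute, and $L$ is closed on their integral manifolds.

\subsection{Formal types}\label{sec:formal}

Fix $N\geq2$. Let $\fL$ and $\g$ be the algebras of $N\times N$ matrices over $\CC((\zeta))$ and $\CC[[\zeta]]$, and let $\sG$ be the group of units of $\g$. A prime denotes $\partial/\partial\zeta$. Put
\begin{equation}
\langle Y,Z\rangle=\res\Tr(YZ)\frac{d\zeta}{\zeta},\qquad G[Y]=\zeta G'G^{-1}+GYG^{-1}.
\end{equation}
Note that $\g^\perp=\zeta\g$.

We describe ramification by a grading of $\fL$, in the spirit of \cite{BS}. Choose a partition $N=\sum_\alpha e_\alpha$. Identify $\CC((\zeta))^N$ with $\bigoplus_\alpha\CC((w_\alpha))$, where $w_\alpha^{e_\alpha}=\zeta$, using the basis $w_\alpha^i$ with $0\leq i<e_\alpha$. Multiplication makes $\bigoplus_\alpha\CC((w_\alpha))$ a commutative block-diagonal subalgebra $\fc\subset\fL$. In the \emph{unramified} case, where all $e_\alpha=1$, it consists of the diagonal matrices.

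Choose numbers $0<\epsilon_\alpha<1/(2N)$ with irrational differences. Let $X$ be the diagonal matrix acting on $w_\alpha^i$ by $i/e_\alpha+\epsilon_\alpha$. The derivation
\[
\sD=\zeta\partial_\zeta+\ad X
\]
has a discrete set of real eigenvalues $j$, which we call degrees. Its eigenspaces $\fL_j$ are finite-dimensional and spanned by monomials $\zeta^iE_{ab}$. The form $\langle\,,\rangle$ pairs $\fL_j$ with $\fL_{-j}$. Subscripts such as $\fc_{<0}$ or $\fL_{\geq j}$ refer to this grading. The entries of $X$ are distinct and lie in $(0,1)$. Hence $\fL_0$ consists of the constant diagonal matrices, and $\fL_{>0}=\fn\oplus\zeta\g$, where $\fn$ consists of the constant matrices that are strictly triangular for the order given by $X$. On $\fc$ we have $\sD w_\alpha=w_\alpha/e_\alpha$.

An \emph{irregular type} is an element $Q=\sum_{s>0}Q^{(s)}$ with $Q^{(s)}\in\fc_{-s}$. Its eigenvalues $Q_1,\dots,Q_N$ are polynomials in a root of $1/\zeta$. The \emph{slope} of a pair $a\neq b$ is the degree of $Q_a-Q_b$ in $1/\zeta$, and is zero if $Q_a=Q_b$. We fix all the slopes and a bound on the degree of $Q$. Then $Q$ ranges over a Zariski open subset of a vector space.

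Let $\fm^s\subset\fL$ be the subspace which, once $\fc$ is diagonalised over a finite extension, is spanned by the off-diagonal matrix units of slope $s$. It does not depend on $Q$. The following facts are immediate in the diagonalising basis.
\begin{enumerate}
\item[(i)] The sum $\fL=\fc\oplus\bigoplus_{s\geq0}\fm^s$ is orthogonal, and its terms are $\fc$-bimodules.
\item[(ii)] The space $\fc\oplus\bigoplus_{s'\leq s}\fm^{s'}$ is the centraliser of the $Q^{(j)}$ with $j>s$. In particular it is a graded subalgebra, and so each $\fm^s$ is graded.
\item[(iii)] For $s>0$, the operator $\ad Q^{(s)}$ is invertible on $\fm^s$.
\end{enumerate}

An exponent $\Theta\in\fc_0$ is \emph{non-resonant} if $\sD-\ad\Theta$ is invertible on $\fm^0$. This is an open condition. It can hold only if $\fm^0_0=0$, which we assume. The normal form at a pole is
\begin{equation}
\zeta\Psi'=\Lambda\Psi,\qquad \Lambda=\sD Q+\Theta-X,\qquad \Psi=e^{Q}\zeta^{\Theta-X}.
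\end{equation}
The $\epsilon_\alpha$ are auxiliary, since changing them only shifts $\Theta$.

A \emph{JMU pole} is an unramified one all of whose slopes equal the degree $r$ of $Q$, called the Poincar\'e rank. For $r\geq1$ this means that the leading coefficient of $Q$ has distinct eigenvalues. For $r=0$, non-resonance means that the eigenvalues of $\Lambda$ are distinct modulo the integers. These are the hypotheses of \cite{JMU,ILP,IP}.

\subsection{The extended Jimbo--Miwa--Ueno form}\label{sec:omega}

Consider poles $z_0=\infty$ and $z_1,\dots,z_n\in\CC$, with local coordinates $\zeta=1/z$ and $\zeta=z-z_\nu$. Each pole has its own partition and slopes. The sign $\sum$ without an index denotes a sum over the poles, and we often omit the label $\nu$. The space of times $\cT$ has as coordinates $t^k$ the positions $z_1,\dots,z_n$ and linear coordinates for the $Q_\nu$. We call the latter the \emph{irregular times}.

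A point of the extended phase space $\cA$ consists of $t\in\cT$, non-resonant exponents $\Theta_\nu$, a rational matrix $A(z)$ with no other poles, and series $G_\nu\in\sG$, such that
\begin{equation}\label{system}
A\,dz=A_\nu\frac{d\zeta}{\zeta},\qquad A_\nu=G_\nu[\Lambda_\nu]\qquad\text{at }z_\nu.
\end{equation}
Thus $G_\nu\Psi_\nu$ is a formal solution of $\partial_z\Phi=A\Phi$. We identify $(A,G_\nu)$ with $(gAg^{-1},gG_\nu)$ for $g\in GL_N(\CC)$. When all poles are JMU poles we speak of a \emph{JMU system}. In that case $G_\nu$ is determined rationally by $A$ and $G_\nu(0)$, and the gauge $G_0(0)=1$ gives the space of singular data of \cite{JMU}.

We write $d$ for the exterior derivative on $\cA$ at fixed $\zeta$, and $\delta=d-dz_\nu\,\partial_\zeta$ for the derivative at fixed $z$, with $dz_0=0$. For a time $t^k$ put
\begin{equation}
\beta=\partial_kQ-\zeta^{-1}\Lambda\,\partial_kz_\nu\in\fL_{<0}
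\end{equation}
at each pole. Let $B(z)$ be a rational matrix whose polar parts are those of $G\beta G^{-1}$. The \emph{isomonodromic vector field} $V_k$ is the lift of $\partial_k$ given by
\begin{equation}\label{flow}
\delta_{V_k}A=\partial_zB+[B,A],\qquad \delta_{V_k}G=BG-G\beta,\qquad \delta_{V_k}\Theta=0.
\end{equation}
The freedom to add a constant to $B$ is a gauge transformation. For JMU systems these are the deformation equations of \cite{JMU}. In general we take them as a definition; Step (5) below shows that they are tangent to $\cA$.

The one-form of \cite{ILP} is
\begin{equation}\label{omega}
\omega=\sum\langle A_\nu,\delta G\,G^{-1}\rangle=\sum\langle\Lambda,G^{-1}\delta G\rangle.
\end{equation}
The two expressions agree because $U=\zeta G^{-1}G'$ lies in $\g^\perp$. The form is well defined on $\cA$ because the residues of $A\,dz$ add up to zero. Likewise $\sum\langle A_\nu,B\rangle=0$, and $\langle\Lambda,\beta\rangle=0$ by degree. Hence
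\begin{equation}\label{J}
J_k:=\omega(V_k)=-\sum\langle U,\beta\rangle.
\end{equation}
This is the JMU formula, and the tau function is defined on solutions by $d\log\tau=J_kdt^k$.

The conjectures of \cite[Section 2]{IP} may be paraphrased as follows. The first says that $d\omega$ is a constant $\gamma$ times the symplectic form. The second says that $\omega=\gamma L+dF$ with $F$ rational in $p,q,t$, where $p,q$ are Darboux coordinates in which \eqref{flow} takes the form \eqref{Ham}. Finding the coordinates is part of the problem: replacing $p_1$ by $p_1+1/q^1$ would add a logarithm to $F$.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds, as it does for every JMU system:
\begin{enumerate}
\item[(a)] some pole has all slopes at least $2$, or is unramified with all slopes at least $1$;
\item[(b)] there are at least two poles, and one of them is unramified.
\end{enumerate}
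Then $\cA$ is covered by charts $(p_\mu,q^\mu,t^k)$ with the following properties. The functions $p,q$ are rational in the coefficients of $A$ and $G_\nu$, and all coefficients of $A$, $G_\nu$ and $\Theta_\nu$ are rational in $p,q,t$. There are rational functions $H_k(p,q,t)$ such that
\begin{equation}\label{main}
\omega=p_\mu dq^\mu-H_kdt^k+dF,\qquad F=\sum_{k\ \mathrm{irregular}}t^kH_k.
\end{equation}
The isomonodromic vector fields span the kernel of $d\omega$ and satisfy \eqref{Ham}.
\end{theorem}

In particular, along any path in a solution,
\begin{equation}
\log\frac{\tau(t_2)}{\tau(t_1)}=\int_{t_1}^{t_2}\big(p_\mu dq^\mu-H_kdt^k\big)+F\Big|_{t_1}^{t_2}.
\end{equation}
For JMU systems we check in Section \ref{sec:symp} that $dp_\mu\wedge dq^\mu$ is the standard symplectic form. Both conjectures then follow, with $\gamma=1$.

\section{Proof of the conjectures}\label{sec:proof}

The plan is to factorise $G=\sigma(q)h$, with $h$ in a subgroup that is independent of the times and on whose Lie algebra $\Lambda$ is a character. Steps (1) and (2) construct the subgroup at one pole. Steps (3) and (4) turn a factorisation into coordinates and prove \eqref{main}. Step (5) finds the kernel of $d\omega$, and Step (6) supplies the factorisations.

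Subgroups of this ``half depth'' kind come from the representation theory of $p$-adic groups \cite{Ho,Yu}. Triangular factorisations were used to parametrise coadjoint orbits at fixed times in \cite{BD,HY}.

\subsection{A polarisation independent of the times}

\textbf{Step (1)}: For $s>0$ the skew form $b_Q(Y,Z)=\langle[Q^{(s)},Y],Z\rangle$ on $\fm^s_{s/2}$ is nondegenerate, by (i) and (iii). Since $s/2$ is rational and the differences of the $\epsilon_\alpha$ are not, this space consists of block-diagonal matrices. By (i) it is the orthogonal sum of its blocks.

Each block has a subspace that is Lagrangian for all $Q$ at once. To see this, fix $Q_*$ and write $b_Q(Y,Z)=b_{Q_*}(T_QY,Z)$, where $T_Q=(\ad Q_*^{(s)})^{-1}\ad Q^{(s)}$. The operators $T_Q$ commute and are self-adjoint for $b_{Q_*}$. Take a maximal subspace $\fw$ that is $b_{Q_*}$-isotropic and invariant under all $T_Q$. Its $b_{Q_*}$-orthogonal is also invariant. If that were larger than $\fw$, a common eigenvector in the quotient would enlarge $\fw$. So $\fw$ is Lagrangian for $b_{Q_*}$, and hence for every $b_Q$. Let $\fw^s$ be the sum of these subspaces over the blocks. It is a $\fc_0$-bimodule.

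For real $\ell$ define
\begin{equation}
\ff^{\ell}=\fc_{\geq\ell}\oplus\bigoplus_s\fm^s_{\geq\ell+s/2},\qquad
\fe^{\ell}=\fc_{\geq\ell}\oplus\bigoplus_s\fm^s_{\geq\ell-s/2},
\end{equation}
and define $\ff^{>\ell}$, $\fe^{>\ell}$ by strict inequalities. Then $\fe^\ell=(\ff^{>-\ell})^\perp$ and $\fe^{>\ell}=(\ff^{-\ell})^\perp$. By (ii),
\begin{equation}\label{product}
\fm^s_{\ell+s/2}\cdot\fm^{s'}_{\ell'+s'/2}\subset\ff^{\,\ell+\ell'+\min(s,s')/2},
\end{equation}
and the same holds for $\fc$, counted with slope zero. Hence $\ff^\ell\ff^{\ell'}\subset\ff^{\ell+\ell'}$, and by duality $\fe^\ell\ff^{\ell'}\subset\fe^{\ell+\ell'}$. Now put
\begin{equation}
\fh=\bigoplus_{s>0}\fw^s\oplus\ff^{>0},\qquad
\fv=(\fc_0\oplus\fh)^\perp=\bigoplus_{s>0}[Q^{(s)},\fw^s]\oplus\fe^{>0}.
\end{equation}
The last equality holds because $\fw^s$ is Lagrangian. Neither space depends on $Q$ or $\Theta$. We have $\fh\subset\fL_{>0}$ and $\fh^\perp=\fc_0\oplus\fv$.

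Since $\ff^0=\fc_0\oplus\bigoplus_{s>0}\fm^s_{s/2}\oplus\ff^{>0}$, equation \eqref{product} shows that $\fh$ is a two-sided ideal of $\ff^0$. By duality,
\begin{equation}\label{hv}
\fh\fv+\fv\fh\subset(\ff^0)^\perp=\fe^{>0}.
\end{equation}
The subgroup that we want is $\sH=1+\fh\subset\sG$. It contains $1+\zeta^M\g$ for large $M$.

\medskip
\textbf{Step (2)}: The properties of $\sH$ that we need are the following.

\begin{lemma*}
Let $\Theta$ be non-resonant. Then $\langle\Lambda,[\fh,\fh]\rangle=0$. For every $Z\in\fv$ there is a unique $h\in\sH$ with $h[\Lambda]=\Lambda+Z$, and every $h\in\sH$ arises in this way. Each coefficient of $h$ is a polynomial in finitely many coefficients of $Z$, depending rationally and without poles on $Q$ and $\Theta$.
\end{lemma*}

\begin{proof}
Consider the operator
\begin{equation}
\nabla=\zeta\partial_\zeta-\ad\Lambda=\sD-\ad(\sD Q+\Theta).
\end{equation}
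It preserves $\fc$ and each $\fm^s$. It multiplies $\fc_j$ by $j$. On $\fm^0$ it preserves degrees and is invertible, by non-resonance. On $\fm^s$ with $s>0$ it equals $s\ad Q^{(s)}$ plus terms of higher degree. Therefore $\nabla$ maps $\ff^\ell$ bijectively onto $\fe^\ell$ for $\ell>0$, and $\fh$ bijectively onto $\fv$. For $Y_1,Y_2\in\fh$ it follows that
\[
\langle\Lambda,[Y_1,Y_2]\rangle=\langle\zeta Y_1'-\nabla Y_1,Y_2\rangle=0.
\]

For $h=1+Y\in\sH$ and $Z\in\fv$, a direct calculation and \eqref{hv} give
\begin{equation}\label{gauge}
h^{-1}[\Lambda+Z]-\Lambda=h^{-1}(Z+ZY-\nabla Y)\equiv Z-\nabla Y \pmod{\fe^{>0}}.
\end{equation}
So $\sH$ preserves $\Lambda+\fv$. Every $h$ factorises uniquely as $(1+Y_0)(1+Y_1)$, with $Y_0\in\bigoplus\fw^s$ and $Y_1\in\ff^{>0}$. By \eqref{gauge}, the equation $h[\Lambda]=\Lambda+Z$ forces $\nabla Y_0\equiv Z$ modulo $\fe^{>0}$, and this has exactly one solution $Y_0$. For that solution, $(1+Y_0)^{-1}[\Lambda+Z]=\Lambda+Z_1$ with $Z_1\in\fe^{\ell_0}$ for some fixed $\ell_0>0$. It remains to solve
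\[
Y_1=\nabla^{-1}(Z_1+Z_1Y_1).
\]
The map $Y\mapsto\nabla^{-1}(Z_1Y)$ sends $\ff^\ell$ into $\ff^{\ell+\ell_0}$ for $\ell>0$. So iteration gives a unique solution, and each coefficient stabilises after finitely many steps. This also proves the last assertion.
\end{proof}

\subsection{Darboux coordinates and Hamiltonians}

\textbf{Step (3)}: Let $\mathbf G=\prod_\nu\sG$ and $\mathbf H=\prod_\nu\sH_\nu$. The quotient $\mathbf G/\mathbf H$ is a smooth variety of finite dimension. A \emph{slice} is a regular map $\sigma$ from a Zariski open set $O\subset\CC^m$ to $\mathbf G$, polynomial in $\zeta$, such that
\begin{equation}\label{slice}
GL_N(\CC)\times O\to\mathbf G/\mathbf H,\qquad(g,q)\mapsto g\,\sigma(q)\mathbf H
\end{equation}
is an open embedding. Differentiating \eqref{slice}, and writing $\partial_\mu=\partial/\partial q^\mu$, gives
\begin{equation}\label{split}
\prod_\nu\g=\mathfrak{gl}_N(\CC)\ \oplus\ \bigoplus_\mu\CC\,\partial_\mu\sigma\,\sigma^{-1}\ \oplus\ \sigma\Big(\prod_\nu\fh_\nu\Big)\sigma^{-1}.
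\end{equation}
Let $\cA_\sigma\subset\cA$ be the set of points for which $G\mathbf H$ lies in the image of \eqref{slice}. Such a point has a unique representative with $G=\sigma(q)h$ and $h\in\mathbf H$. Using this representative, we define
\begin{equation}\label{p}
p_\mu=\sum\langle A_\nu,\partial_\mu\sigma\,\sigma^{-1}\rangle.
\end{equation}
We claim that $(p,q,t)$ identifies $\cA_\sigma$ with an open subset of $\CC^m\times O\times\cT$.

The form $A\,dz$ is determined by its principal parts, that is, by the functional $\xi(Y)=\sum\langle A_\nu,Y_\nu\rangle$ on $\prod\g$. The functionals so obtained are exactly those which vanish on $\mathfrak{gl}_N(\CC)$ and on $\prod\zeta^M\g$ for some $M$. By the Lemma, $\sigma^{-1}[A_\nu]=h[\Lambda]$ lies in $\Lambda+\fv$. Since $\Theta-X$ and $\zeta\sigma^{-1}\sigma'$ lie in $\fh^\perp$, this gives
\begin{equation}\label{constraint}
\xi(\sigma Y\sigma^{-1})=\sum\langle\sD Q,Y_\nu\rangle\qquad\text{for }Y\in\prod\fh_\nu.
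\end{equation}

Conversely, let $(p,q,t)$ be given. By \eqref{split} there is exactly one $\xi$, and so exactly one $A$, satisfying \eqref{p} and \eqref{constraint}. For this $A$ we have $\sigma^{-1}[A_\nu]\in\sD Q-X+\fh^\perp$. As $\fh^\perp=\fc_0\oplus\fv$, we can write uniquely
\[
\sigma^{-1}[A_\nu]=\sD Q+\Theta-X+Z,\qquad\Theta\in\fc_0,\quad Z\in\fv.
\]
On the open set where all $\Theta_\nu$ are non-resonant, the Lemma provides a unique $h$. This proves the claim. All the operations are rational and have no poles on this set. In particular the charts given by different slices are holomorphically compatible.

The argument is equally valid over $\CC[\varepsilon]/(\varepsilon^2)$. So the tangent vectors of $\cA_\sigma$ are precisely the solutions of the linearisation of \eqref{system}, modulo constant gauge transformations.

\medskip
\textbf{Step (4)}: Substituting $G=\sigma h$ into \eqref{omega} gives
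\begin{equation}
\omega=p_\mu dq^\mu+\sum\langle\Lambda,h^{-1}dh\rangle-\sum\langle\Lambda,G^{-1}G'\rangle\,dz_\nu.
\end{equation}
The difference $h^{-1}dh-d\log h$ is a convergent sum of commutators of elements of $\fh$, which $\Lambda$ annihilates. Moreover $\Theta-X$ is orthogonal to $\fh$. Hence
\begin{equation}
\langle\Lambda,h^{-1}dh\rangle=\langle\sD Q,d\log h\rangle=d\langle\sD Q,\log h\rangle-\langle\sD\,dQ,\log h\rangle.
\end{equation}
We can now read off the Hamiltonians:
\begin{equation}\label{H}
H_k=\begin{cases}
\langle\sD\,\partial_kQ_\nu,\log h_\nu\rangle&\text{if $t^k$ is an irregular time at $z_\nu$},\\[2pt]
\langle\Lambda_\nu,G_\nu^{-1}G_\nu'\rangle&\text{if }t^k=z_\nu.
\end{cases}
\end{equation}
The remaining term is $dF$ with $F=\sum\langle\sD Q,\log h\rangle$. Since $Q$ is linear in the irregular times, this is the function in \eqref{main}. Only finitely many terms of the series $\log h$ contribute, so $H_k$ and $F$ are rational.

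\medskip
\textbf{Step (5)}: We show that $V_k\lrcorner\,d\omega=0$. For JMU systems this is \cite[Theorem 4.2]{ILP}; the following argument covers all formal types. For a variation $v$, set
\[
\theta_v=G^{-1}\delta_vG\in\g,\qquad\kappa_v=\zeta\,\delta_v(\Lambda/\zeta)\in\fL_{\leq0}.
\]
The linearisation of \eqref{system} is
\begin{equation}\label{lin}
\delta_vA\,dz=G(\nabla\theta_v+\kappa_v)G^{-1}\frac{d\zeta}{\zeta}.
\end{equation}
For $V=V_k$, the fact that $\partial_kQ$ commutes with $\sD Q+\Theta$ gives $\kappa_V=\nabla\beta$. The second equation in \eqref{flow} says that $G^{-1}BG=\theta_V+\beta$, and $\theta_V\in\g$ by the choice of $B$. The first equation in \eqref{flow} is then the same as \eqref{lin}. So $V$ is tangent to $\cA_\sigma$.

Since $\delta$ commutes with residues, the Maurer--Cartan equation gives
\begin{equation}\label{domega}
d\omega(V,v)=\sum\Big(\langle\kappa_V,\theta_v\rangle-\langle\kappa_v,\theta_V\rangle-\langle\Lambda,[\theta_V,\theta_v]\rangle\Big).
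\end{equation}
On the other hand, the residue theorem for $\Tr(B\,\delta_vA)\,dz$ gives
\begin{equation}\label{residue}
0=\sum\langle\theta_V+\beta,\nabla\theta_v+\kappa_v\rangle.
\end{equation}
Here $\langle\theta_V,\nabla\theta_v\rangle=\langle\Lambda,[\theta_V,\theta_v]\rangle$, because $\zeta\theta_v'\in\g^\perp$. Next, $\langle\beta,\nabla\theta_v\rangle=-\langle\kappa_V,\theta_v\rangle$, because $\nabla$ is skew. Finally $\langle\beta,\kappa_v\rangle=0$ by degree. So the right side of \eqref{residue} is $-d\omega(V,v)$.

By Step (4), $d\omega=dL$. The isomonodromic flows therefore solve the univariational principle for $L$, and Section \ref{sec:L} yields \eqref{Ham}. It also shows that $\omega$ is closed on solutions, so that $\tau$ exists locally.

\medskip
\textbf{Step (6)}: It remains to cover $\cA$ by sets $\cA_\sigma$. If $\fL_{>0}=\mathfrak a\oplus\fs\oplus\fh$ is a decomposition into graded subspaces, then multiplication
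\begin{equation}\label{factor}
(1+\mathfrak a)\times(1+\fs)\times\sH\to1+\fL_{>0}
\end{equation}
is bijective with polynomial inverse. Indeed, the degree $j$ part of the product is the sum of the degree $j$ parts of the factors, plus a polynomial in their parts of lower degree.

At each pole choose a graded complement $\fs_\nu$ of $\fh_\nu$ in $\fL_{>0}$. By \eqref{factor} with $\mathfrak a=0$ and the Gauss decomposition, $\sG/\sH_\nu$ is covered by the charts
\begin{equation}\label{chart}
\sigma_\nu=g_\nu b_\nu(1+S_\nu).
\end{equation}
Here $g_\nu\in GL_N(\CC)$ is fixed, $b_\nu$ is invertible and triangular on the side opposite to $\fn_\nu$, and $S_\nu\in\fs_\nu$. We use \eqref{chart} at all poles except one or two, where we fix the gauge. The coordinates $q$ are the free entries of the resulting matrices.

In case (a), let $\nu_1$ be the distinguished pole. The degrees occurring in $\fn$ are less than $1$, and less than $1/2$ if the pole is unramified. In these degrees $\fh$ coincides with $\fc$, which has no nonzero nilpotent elements. So $\fn\cap\fh=0$. Take $\sigma_{\nu_1}=1+S$, with $S$ in a graded complement of $\fn\oplus\fh$ in $\fL_{>0}$. By \eqref{factor} with $\mathfrak a=\fn$, each element of $\sG$ is uniquely of the form $g(1+S)h$. Thus $\sigma$ is a slice, and these slices cover $\cA$.

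In case (b), let $\nu_1$ be unramified and let $\nu_2$ be another pole. Let $\pi$ be the permutation matrix conjugating $\fn_{\nu_2}$ to the opposite of $\fn_{\nu_1}$. Take
\[
\sigma_{\nu_1}=1+S_{\nu_1},\qquad\sigma_{\nu_2}=D\pi(1+S_{\nu_2}),
\]
with $D$ diagonal and invertible. By the Gauss decomposition this is a slice. Its image is defined, at these two poles, by the condition that the flags of $G_{\nu_1}(0)\fn_{\nu_1}G_{\nu_1}(0)^{-1}$ and $G_{\nu_2}(0)\fn_{\nu_2}G_{\nu_2}(0)^{-1}$ are transverse. Any basis can be ordered so that its flag is transverse to a given one. At $\nu_1$ every order arises from some choice of the $\epsilon_\alpha$. So these slices also cover $\cA$.

A JMU system satisfies (a) if it has an irregular pole. Otherwise it has at least two poles, since $A=0$ is resonant, and it satisfies (b). This completes the proof of Theorem \ref{thm:main}. \qed

\medskip
The proof also applies to traceless JMU systems with $\det G_\nu=1$. One imposes $\det\sigma_\nu(0)=1$ by eliminating a diagonal entry of $b_\nu$ or $D$. In Step (3), the corresponding momentum is replaced by the condition that $\xi$ vanishes on the scalar matrices at that pole.

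\subsection{The symplectic form}\label{sec:symp}

Let $\Omega=dp_\mu\wedge dq^\mu$ be the restriction of $d\omega$ to a fibre $\cA_t$. On this fibre, \eqref{omega} is the sum of the tautological forms $\langle\Lambda,G^{-1}dG\rangle$ of the cotangent bundles of the jet groups of $\sG$. For JMU systems, the standard symplectic structure on $\cA_t$ is obtained from precisely these forms: they descend to the extended coadjoint orbits, whose product is reduced by $GL_N(\CC)$ \cite[Section 2]{Bo}. So $\Omega$ is the standard form, up to the usual choice of sign. With Step (5), this is the first conjecture.

Boalch \cite{Bo} proved that the monodromy map carries the standard form to a generalised Atiyah--Bott form on the space of monodromy data, with the exponents allowed to vary. It follows that $d\omega$ is the pull-back of that form, up to normalisation. This is the identification proposed in \cite{ILP} and established for Fuchsian systems in \cite{BK}.

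\subsection{Example: Painlev\'e I and the string equations}

Take $N=2$ and a single ramified pole at infinity, with
\[
w^{-1}=\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad Q=\tfrac45w^{-5}+tw^{-1}.
\]
The slope is $5/2$, so (a) holds, and $\sigma=\diag(1+q\zeta,1-q\zeta)$ is a slice. Steps (3) and (4) give
\begin{equation}
A=\begin{pmatrix}-p/2&2z+4q\\2z^2-4qz+8q^2+t&p/2\end{pmatrix},\qquad H=\frac{p^2}{8}+16q^3+2tq.
\end{equation}
Up to a constant, $F=\frac45tH-\frac25pq$; this includes the contribution of the frozen leading time. Hamilton's equations say that $u=-2q$ solves $\ddot u=6u^2+t$. On solutions, $p\dot q-H+\dot F=H$, which is the usual expression for $d\log\tau/dt$.

More generally, take one pole with one block of size $N$, and let $Q$ have degree $1+M/N$, where $M>N$ is coprime to $N$. This is the formal type of the $(N,M)$ string equation. All slopes exceed $2$ and there is no resonance condition. So one chart covers $\cA$, there are $(N-1)(M-1)/2$ degrees of freedom, and $H_k$ and $F$ are polynomial in $p,q$. The cases $(2,3)$ and $(3,4)$ are the formal types treated in \cite{IP} and \cite{Hay}.

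\section{Hamiltonians from the tau function}\label{sec:tau}

For Painlev\'e I our Hamiltonian is the coefficient $J$ of $d\log\tau$. In general the Hamiltonians \eqref{H} of the irregular times need not equal $J_k$, and one may ask for coordinates in which they do. We call local Darboux coordinates for $\Omega$ \emph{tau coordinates} if each $V_k$ has Hamiltonian $J_k$ in them. They exist locally by \cite{Ya,BHH}, and were studied for $N=2$ in \cite{MA}.

In this section we consider JMU systems. We absorb $X$ into $\Theta$, so that $\Lambda=\zeta Q'+\Theta$ and $Q=c\,\zeta^{-r}+\cdots$ with $c=\diag(c_1,\dots,c_N)$.

\begin{theorem}\label{thm:tau}
Near every point of $\cA$ there are tau coordinates $\tilde p,\tilde q$ with
\begin{equation}\label{tauform}
\omega=\tilde p_\mu d\tilde q^\mu-J_kdt^k+d\tilde F.
\end{equation}
The change of coordinates, its inverse and $\tilde F$ are rational in all variables other than the leading coefficients $c$, with coefficients holomorphic in $c$. Tau coordinates that are algebraic functions on $\cA$ exist if and only if $N=2$ or every Poincar\'e rank is at most $2$.
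\end{theorem}

So the second conjecture holds with $H_k=J_k$ whenever the leading coefficients are frozen. When they vary, a change of Hamiltonians such as \eqref{H} is in general unavoidable.

\subsection{A second one-form}

We apply the same method to $\eta=\omega+J_kdt^k$. The terms in $dz_\nu$ cancel, leaving
\begin{equation}
\eta=\sum\Big(\langle\Lambda,G^{-1}dG\rangle-\langle U,dQ\rangle\Big).
\end{equation}
This formula involves $G$ only modulo $\zeta^{r+1}$. It therefore defines a one-form on the space $\cJ$ of all times, non-resonant exponents and jets
\[
G=G(0)(1+x\zeta+x^{(2)}\zeta^2+\dots+x^{(r)}\zeta^r)
\]
at the poles. Let $\cJ_0\subset\cJ$ be the subset where the residues of $G\Lambda G^{-1}d\zeta/\zeta$ add up to zero. Let $\Delta$ be the group of diagonal jets with constant term $1$, acting on the right. Taking jets identifies
\begin{equation}\label{quotient}
\cA=GL_N(\CC)\backslash\cJ_0/\Delta.
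\end{equation}
Indeed, a point of $\cJ_0$ determines principal parts, hence a matrix $A$ with $G^{-1}[A_\nu]\in\Lambda+\zeta\g\subset\Lambda+\fv$. The Lemma corrects $G$ to a solution $Gh$ of \eqref{system}, for a unique $h\in\sH$. Since $[\Lambda,h]\in\zeta\g$, the jet of $h$ lies in $\Delta$.

For a tangent vector $v$ to $\cJ$, let $\theta_v$, $Q_v$, $\Theta_v$ now denote the values on $v$ of $G^{-1}dG$, $dQ$, $d\Theta$. The variation of $U$ is $\zeta\theta_v'+[U,\theta_v]$. Integrating by parts, we find
\begin{equation}\label{deta}
d\eta(u,v)=\sum\Big(\big\langle\theta_v,\Theta_u+[Q_u,U]-[\Lambda,\theta_u]\big\rangle-\big\langle\theta_u,\Theta_v+[Q_v,U]\big\rangle\Big).
\end{equation}
The orbits of $\Delta$ lie in the kernel of this form. Given a direction in $\cT$, denoted by a dot, define a lift $W$ to $\cJ$ by $\Theta_W=0$ and
\begin{equation}\label{W}
(\theta_W)_{ab}=\rho_{ab}U_{ab},\qquad\rho_{ab}=\frac{\dot Q_a-\dot Q_b}{\zeta(Q_a-Q_b)'}\quad(a\neq b),\qquad\rho_{aa}=0.
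\end{equation}
At simple poles we set $\theta_W=0$. Note that $\theta_W\in\zeta\g$.

The vector field $W$ also lies in the kernel. In the first term of \eqref{deta} we have $[\dot Q,U]-[\Lambda,\theta_W]=-[\Theta,\theta_W]\in\g^\perp$. In the second, $\langle\theta_W,\Theta_v\rangle=0$, and
\[
\Tr\big(\theta_W[Q_v,U]\big)=\sum_{a,b}\rho_{ab}U_{ab}U_{ba}\big((Q_v)_b-(Q_v)_a\big)=0
\]
because $\rho$ is symmetric. At each pole, $\eta$ is invariant under constant left multiplication of $G$, with the residue as moment map. So $W$ preserves each residue. It commutes with both group actions in \eqref{quotient}, and so descends to $\cA$.

Let $W_k$ be the lift of $\partial_k$. On vectors tangent to $\cA_t$, the equations $W_k\lrcorner\,d\eta=0$ and $V_k\lrcorner\,d\omega=0$ give $(V_k-W_k)\lrcorner\,\Omega=-dJ_k$. Thus $V_k-W_k$ is the Hamiltonian vector field of $J_k$, and $W$ is the connection of \cite{Ya,BHH}. We conclude that Darboux coordinates are tau coordinates exactly when they are constant along all the $W_k$.

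\subsection{Construction of tau coordinates}

Along $W$ the matrix $G(0)$ is constant. Writing $x^{(1)}=x$, equation \eqref{W} has the triangular form
\begin{equation}\label{triangular}
\dot x^{(i)}_{ab}=-\frac ir\,\frac{\dot c_a-\dot c_b}{c_a-c_b}\,x^{(i)}_{ab}+\text{a polynomial in }x^{(1)},\dots,x^{(i-1)},
\end{equation}
where the first term is absent for $a=b$ and the second for $i=1$. Transport along any path of times is therefore a polynomial automorphism of the jets. If $c$ is fixed, transport along a segment is also polynomial in the other coefficients of $Q$.

Restrict the leading coefficients to small balls. Transport each point of $\cJ$ by first scaling the lower coefficients of $Q$ to zero, and then moving $c$ radially to the centre of its ball. Reset the positions, on which $\eta$ does not depend, to fixed values. This defines a map $\Pi$ to the fibre over one time $t_*$. Since $W\lrcorner\,d\eta=0$, Cartan's formula gives
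\[
\eta=\Pi^*\eta+dS,
\]
where $-S$ is the integral of $\eta$ along the transport. The function $S$ is polynomial in the $x^{(i)}$ and the lower coefficients of $Q$, and holomorphic in $c$.

Work in the gauge $G_0(0)=1$, and let $j:\cA\to\cJ_0$ take jets. By \eqref{quotient}, $\Pi$ induces a map $\bar\Pi:\cA\to\cA_{t_*}$ over the chosen balls, which is birational and bijective on each fibre. The maps $\Pi\circ j$ and $j\circ\bar\Pi$ differ by right multiplication by an element $e^{E}$ of $\Delta$, which is again rational. At fixed time this changes $\eta$ by $d\sum\langle\zeta Q',E\rangle$. Hence $\omega+J_kdt^k$ differs from $\bar\Pi^*\omega$ by the differential of a function of the required kind. By Theorem \ref{thm:main}, $\omega=p_\mu dq^\mu+dF$ on $\cA_{t_*}$. So $(\tilde p,\tilde q)=(p,q)\circ\bar\Pi$ satisfies \eqref{tauform}. By Section \ref{sec:L} these are tau coordinates.

In two cases $\bar\Pi$ is algebraic. If $r\leq2$, the class of a jet modulo $\Delta$ is determined by $G(0)$, $\Theta$, the residue and, when $r=2$, the off-diagonal entries of $x$. The first three are constant along $W$, and so is $(c_a-c_b)^{1/2}x_{ab}$.

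If $N=2$, define a series $\phi(\zeta,t)$, with $\phi(\zeta,t_*)=\zeta$, by
\[
(Q_1-Q_2)(\zeta,t)=(Q_1-Q_2)(\phi,t_*).
\]
Its coefficients are algebraic in $t$, and $\dot\phi=\rho_{12}\,\zeta\phi'$. For a fixed jet $G_*$, the family $G_*(\phi)$ therefore solves \eqref{W} up to a vector tangent to the orbit of $\Delta$. So transport is algebraic in this case too.

\subsection{An obstruction}

Suppose finally that $N\geq3$ and that some pole has $r\geq3$. At this pole, $x_{12}$, $x_{23}$ and
\[
y=x^{(2)}_{13}-x_{13}x_{33}
\]
are invariant under $\Delta$, so they are rational functions on $\cA$. The first two can be taken among the coordinates $q$ in case (a) of Step (6). Hence $x_{12}x_{23}\neq0$ on a dense open set.

Let $W$ be the lift of $\partial/\partial c_2$. We have
\[
\theta_W=\dot x\,\zeta+(\dot x^{(2)}-x\dot x)\,\zeta^2+\cdots,
\]
and $(\theta_W)_{ab}=0$ whenever $a,b\neq2$. So $\dot x_{ab}=0$ for such $a,b$, and $\dot y=x_{12}\dot x_{23}$. Solving \eqref{triangular} for $i=1$ gives
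\[
x_{12}=C_1(c_1-c_2)^{-1/r},\qquad x_{23}=C_2(c_2-c_3)^{-1/r}
\]
with constants $C_1,C_2$. Therefore
\begin{equation}\label{beta}
y=-\frac{C_1C_2}{r}\int(c_1-c_2)^{-1/r}(c_2-c_3)^{-1-1/r}\,dc_2.
\end{equation}
The integrand returns to its initial value along the Pochhammer contour around $c_1$ and $c_3$. Its period there is a nonzero multiple of
\[
\big(1-e^{-2\pi i/r}\big)^2\,\frac{\Gamma(-1/r)\,\Gamma(1-1/r)}{\Gamma(1-2/r)},
\]
which does not vanish for $r\geq3$. If $C_1C_2\neq0$, then $y$ has infinitely many branches as a function of $c_2$.

If algebraic tau coordinates existed, $y$ would be algebraic over $\CC(\tilde p,\tilde q,t)$. Since $\tilde p$ and $\tilde q$ are constant along $W$, it would be an algebraic function of $c_2$ on a generic integral curve. This contradicts \eqref{beta} and completes the proof of Theorem \ref{thm:tau}. \qed

\section{Conclusion and outlook}\label{sec:end}

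The extended JMU form is a phase-space Lagrangian one-form up to an explicit exact term. This settles the conjectures of Its and Prokhorov for all JMU systems, and gives those systems rational Hamiltonians in birational Darboux coordinates. The familiar normalisation $d\log\tau=H_kdt^k$ is in general transcendental. It first becomes so for $3\times3$ systems with a pole of order four, where \eqref{beta} is an elliptic integral.

Outside the JMU class some cases remain. We have excluded resonant exponents, for which a tau function was studied in \cite{BM}. When neither (a) nor (b) holds, Steps (1)--(5) are still valid for any slice, but we have not shown that slices cover $\cA$, or that one exists when there is a single pole. It would be interesting to treat these cases, and to extend the construction to curves of higher genus.

\end{document}
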